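# A short proof of the occupancy and fractional colouring bounds for locally sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be an $n$-vertex graph of maximum degree $\Delta$ in which every neighbourhood spans at most $\Delta^2/f$ edges, where $f\le\Delta^2+1$. Davies, de Joannis de Verclos, Kang and Pirot proved that, as $f\to\infty$, the average independent set of $G$ has at least $(1/2-o(1))(n/\Delta)\log f$ vertices, and that $\chi_f(G)\le(2+o(1))\Delta/\log f$. We derive both statements from one elementary inequality between the marginals of the hard-core model. The proof is self-contained and about a page long. With no extra work, it replaces $\frac12\log f$ by $\log\min\{f,\Delta\}$ in both bounds.

## 1. Introduction

Graphs are finite, simple and nonempty, and logarithms are natural. The fractional chromatic number $\chi_f(G)$ is the least total of nonnegative weights on the independent sets of $G$ such that the sets containing any given vertex have total weight at least $1$.

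The following is the main theorem of [3].

**Theorem 1** (Davies, de Joannis de Verclos, Kang and Pirot). *Given $\varepsilon>0$, there exists $f_0$ such that the following holds whenever $f_0\le f\le\Delta^2+1$. If $G$ has $n$ vertices and maximum degree $\Delta$, and every neighbourhood in $G$ spans at most $\Delta^2/f$ edges, then*

*(i) a uniformly random independent set of $G$ has expected size at least $(1/2-\varepsilon)(n/\Delta)\log f$;*

*(ii) $\chi_f(G)\le(2+\varepsilon)\Delta/\log f$.*

We prove it in a stronger, explicit form.

**Theorem 2.** *Let $3\le m\le\Delta$. Let $G$ have $n$ vertices and maximum degree at most $\Delta$, and let every neighbourhood span at most $\Delta^2/m$ edges. Suppose that*
$$p:=\frac{\log m-2\log\log m-4}{\Delta}$$
*is positive. Then*

*(i) a uniformly random independent set of $G$ has expected size at least $pn$;*

*(ii) $\chi_f(G)\le 1/p$.*

To deduce Theorem 1, take $m=\min\{f,\Delta\}$. Then $m\ge\sqrt{f-1}$, so as $f\to\infty$ we have
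$$p\Delta=(1-o(1))\log m\ge(1/2-o(1))\log f,$$
uniformly in $\Delta$ and $G$.

### Previous proofs

The proof in [3] first bounds the expected size of a hard-core set in a graph of given average degree. It applies this bound inside a random subgraph of each neighbourhood, and solves the resulting min–max problem with the Lambert $W$ function. Part (ii) needs a second optimisation, over two multipliers. It also needs a greedy fractional colouring algorithm, whose analysis is imported from [4] and goes back to Molloy and Reed [13].

Davies, Kang, Pirot and Sereni [7] developed this scheme into the *local occupancy* method, surveyed in [6], and extended (ii) to the chromatic number.

Hurley and Pirot [10] gave a short proof that even the list chromatic number is at most $(1+o(1))\Delta/\log\min\{f,\Delta\}$. The asymptotic bound in Theorem 2(ii) is therefore theirs. Their proof reduces to regular graphs and counts colourings by induction, using a recolouring experiment that treats neighbours with short lists separately. It does not address (i).

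There are also recent results for graphs whose neighbourhoods have maximum average degree at most $b$. Davies [2] obtains fractional colourings by extending the weighted induction of Martinsson and Steiner [12]. The local occupancy results of Davies and Tan [9] give average independent set size at least $(1-o(1))(n/\Delta)\log(\Delta/(b+1))$. Under the hypothesis of Theorem 1, $b$ can be of order $\Delta/\sqrt f$, which again gives $\frac12\log f$.

### What is new

Two steps shorten the proof.

1. **Triangles are handled by a union bound.** An occupied neighbour $w$ of $v$ blocks only $|N(v)\cap N(w)|$ other neighbours of $v$. This observation replaces the occupancy estimate inside neighbourhoods and the optimisation that follows it.
2. **The fractional colouring is a single hard-core distribution.** Its vertex weights maximise an explicit function on a cube, and one derivative shows that all its marginals equal $p$. This replaces the greedy algorithm and the choice of multipliers.

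The proof of Theorem 2 uses no induction, colouring algorithm, linear programming duality or special function. Its only tools are Jensen's inequality and elementary calculus. To our knowledge, Theorem 2(i) is also a new bound. For $f\le\Delta$ it doubles the constant in Theorem 1(i).

Some ingredients are borrowed. Conditioning on the independent set outside a neighbourhood is due to Shearer [14] and Alon [1]. Its combination with Jensen's inequality and monotonicity in the fugacity follows Davies, Jenssen, Perkins and Roberts [5]. Bounding the effect of triangles in expectation, rather than in the worst case, is in the spirit of [10]. The function we maximise is the standard dual objective for maximum-entropy distributions with prescribed marginals (see [15]), here restricted to a cube. Kahn [11] used such distributions on matchings for edge colouring, and vertex-dependent fugacities are used for occupancy bounds in [8]. We assume no result from these papers.

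## 2. One inequality

Give each vertex $v$ of a graph $G=(V,E)$ a weight $x_v>0$. Give a set $J\subseteq V$ the weight $\prod_{v\in J}x_v$, and let $Z(x)$ be the total weight of all independent sets, including the empty set. The *hard-core model* is the random independent set $I$ chosen with probability proportional to its weight. Write $p_v=\mathbb P(v\in I)$.

Call $v$ *uncovered* if $I\cap N(v)=\varnothing$. The independent sets that miss $N(v)$ come in pairs $J$, $J\cup\{v\}$, with weights in the ratio $1:x_v$. Hence
$$p_v=\frac{x_v}{1+x_v}\,\mathbb P(v\text{ is uncovered}).\tag{1}$$

For an edge $uv$, let $c_{uv}=|N(u)\cap N(v)|$.

**Lemma 3.** *If $0<x_u\le\lambda$ for all $u\in V$, then every vertex $v$ satisfies*
$$p_v\ge\frac{x_v}{1+x_v}\exp\Big(-\sum_{u\in N(v)}(1+\lambda+\lambda c_{uv})\,p_u\Big).$$

*Proof.* Let $U$ be the set of vertices of $N(v)$ with no neighbour in $I\setminus N(v)$, and let $X=\sum_{u\in U}x_u$.

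Given $I\setminus N(v)$, the set $I\cap N(v)$ is an independent subset of $U$, chosen with probability proportional to its weight. The empty set has weight $1$, and all subsets of $U$ together have weight $\prod_{u\in U}(1+x_u)\le e^X$. By Jensen's inequality,
$$\mathbb P(v\text{ is uncovered})\ \ge\ \mathbb E\prod_{u\in U}\frac1{1+x_u}\ \ge\ \mathbb E\,e^{-X}\ \ge\ e^{-\mathbb EX}.\tag{2}$$

Each vertex of $U$ is either uncovered or adjacent to some $w\in I\cap N(v)$. Each such $w$ has $c_{wv}$ neighbours in $N(v)$, all of weight at most $\lambda$. Therefore
$$\mathbb EX\le\sum_{u\in N(v)}x_u\,\mathbb P(u\text{ is uncovered})+\sum_{w\in N(v)}\lambda c_{wv}\,p_w.\tag{3}$$
By (1), the term for $u$ in the first sum equals $(1+x_u)p_u\le(1+\lambda)p_u$. Substituting (3) into (2), and then (2) into (1), gives the lemma. $\square$

## 3. Proof of Theorem 2

Put
$$L=\log m,\qquad \lambda=\frac{m}{\Delta L},\qquad D=\Big(1+\frac3L\Big)\Delta,$$
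and note that $\lambda\le1/L<1$. The sum $\sum_{u\in N(v)}c_{uv}$ is twice the number of edges inside $N(v)$. So for every $v$,
$$\sum_{u\in N(v)}(1+\lambda+\lambda c_{uv})\le(1+\lambda)\Delta+\frac{2\lambda\Delta^2}{m}\le D.\tag{4}$$
Since $p\Delta\le L$, we have $Dp\le p\Delta+3=L-2\log L-1$. Hence
$$\frac{\lambda}{1+\lambda}\,e^{-Dp}\ \ge\ \frac{m}{2\Delta L}\cdot\frac{eL^2}{m}\ >\ \frac L\Delta\ \ge\ p.\tag{5}$$

**Proof of (i).** Take $x_v=\lambda$ for all $v$, and let $\bar p=\frac1n\sum_vp_v=\mathbb E|I|/n$. Average Lemma 3 over $v$. Jensen's inequality, the symmetry $c_{uv}=c_{vu}$ and (4) give
$$\bar p\ \ge\ \frac\lambda{1+\lambda}\exp\Big(-\frac1n\sum_{u\in V}p_u\sum_{v\in N(u)}(1+\lambda+\lambda c_{uv})\Big)\ \ge\ \frac\lambda{1+\lambda}\,e^{-D\bar p}.$$
If $\bar p\le p$, the right side exceeds $p$ by (5), a contradiction. So $\mathbb E|I|>pn$.

When all vertex weights equal $e^s$, we have $\mathbb E|I|=\sum_J|J|e^{s|J|}\big/\sum_Je^{s|J|}$, where $J$ ranges over the independent sets. The derivative of this ratio in $s$ is $\operatorname{Var}|I|\ge0$. So the bound persists when the common weight is raised from $\lambda$ to $1$, and at weight $1$ the set $I$ is uniform. $\square$

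**Proof of (ii).** Choose $x$ in the compact cube $[0,\lambda]^V$ to maximise the continuous function
$$\Phi(x)=\frac{\prod_{v\in V}x_v^{\,p}}{Z(x)}.$$
The function $\Phi$ is positive exactly when all coordinates are positive, so every $x_v>0$. Consider the hard-core model with these weights. Since $x_v\,\partial Z/\partial x_v$ is the total weight of the independent sets containing $v$,
$$x_v\frac{\partial}{\partial x_v}\log\Phi=p-p_v.$$
It follows that $p_v\le p$ for every $v$, since otherwise slightly decreasing $x_v$ would increase $\Phi$.

Suppose that $p_v<p$ for some $v$. Then $x_v=\lambda$, since otherwise slightly increasing $x_v$ would increase $\Phi$. As $p_u\le p$ for all $u$, Lemma 3, (4) and (5) give
$$p_v\ge\frac\lambda{1+\lambda}\,e^{-Dp}>p,$$
a contradiction.

Thus $p_v=p$ for every $v$. Assigning $\mathbb P(I=J)/p$ to each nonempty independent set $J$ gives a fractional colouring of total weight at most $1/p$. $\square$

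This completes the proofs of Theorems 2 and 1.

## 4. Two further consequences

This section is not needed for Theorem 1. It shows that the same inequality recovers the general-fugacity theorem of [3] and answers a question raised there.

Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge1$, and give every vertex the same arbitrary weight $\lambda>0$. Let $t_u$ be the number of edges inside $N(u)$, and put
$$q=\frac\lambda{1+\lambda},\qquad \Lambda=\Delta\log(1+\lambda),\qquad y=\frac{\mathbb E|I|}{qn}.$$
Note that $q\Delta\le\Lambda$. Let $W$ be the inverse of $z\mapsto ze^z$ on $[0,\infty)$.

By (1), the first inequality in (2) and Jensen's inequality, $p_v\ge q(1+\lambda)^{-\mathbb E|U|}$. Dividing (3) by $\lambda$ gives $\mathbb E|U|\le\sum_{u\in N(v)}(1/q+c_{uv})p_u$. Averaging over $v$ as before, we obtain
$$y\ge\exp\Big(-\Lambda y-\frac{2\Lambda}{\Delta n}\sum_{u\in V}t_up_u\Big).\tag{6}$$

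**Corollary 4.** *If every neighbourhood spans at most $\Delta^2/f$ edges, then for every $\lambda>0$,*
$$\frac{\mathbb E|I|}{n}\ge\frac1{1+2\Lambda/f}\cdot\frac\lambda{1+\lambda}\cdot\frac{W(\Lambda)}\Lambda.$$

*Proof.* Here $\sum_ut_up_u\le(\Delta^2/f)qny\le\Delta\Lambda ny/f$. So (6) gives $y\ge e^{-Ky}$, where $K=\Lambda(1+2\Lambda/f)$. Thus $Kye^{Ky}\ge K\ge\Lambda$, and so $y\ge W(\Lambda)/K$. $\square$

Theorem 5 of [3] is this bound with $1+o(1)$ as the first factor, under hypotheses that include $\Lambda^2=o(fW(\Lambda))$. Corollary 4 needs only $\Lambda=o(f)$ for that conclusion. This is a weaker condition, because $W(\Lambda)\le\Lambda$.

The authors of [3] leave open whether Theorem 1(i) needs a local sparsity hypothesis, or whether a bound on the total number of triangles suffices. The total bound suffices.

**Corollary 5.** *Let $f\le\Delta^2+1$, and let $G$ have $n$ vertices, maximum degree at most $\Delta$ and at most $\Delta^2n/f$ triangles. Then, as $f\to\infty$, a uniformly random independent set of $G$ has expected size at least $(1/2-o(1))(n/\Delta)\log f$.*

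*Proof.* We have $p_u\le q\le\Lambda/\Delta$ and $\sum_ut_u\le3\Delta^2n/f$. So (6) gives $y\ge\exp(-\Lambda y-6\Lambda^2/f)$.

Choose $\lambda$ so that $\Lambda=\sqrt f/\log f$. Since $W(z)\sim\log z$ as $z\to\infty$,
$$\Lambda y\ge W\big(\Lambda e^{-6\Lambda^2/f}\big)=(1/2-o(1))\log f.$$
Also $\Lambda/\Delta\to0$, so $\lambda\to0$ and $q=(1-o(1))\Lambda/\Delta$. Therefore $\mathbb E|I|=qny\ge(1/2-o(1))(n/\Delta)\log f$. Finally, raise $\lambda$ to $1$ as in the proof of Theorem 2(i). $\square$

## References

[1] N. Alon, Independence numbers of locally sparse graphs and a Ramsey type problem, *Random Structures & Algorithms* 9 (1996).

[2] E. Davies, Random independent sets and local sparsity, arXiv:2609.04654 (2026).

[3] E. Davies, R. de Joannis de Verclos, R. J. Kang and F. Pirot, Occupancy fraction, fractional colouring, and triangle fraction, *J. Graph Theory* 97 (2021); arXiv:1812.11152.

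[4] E. Davies, R. de Joannis de Verclos, R. J. Kang and F. Pirot, Coloring triangle-free graphs with local list sizes, *Random Structures & Algorithms* 57 (2020).

[5] E. Davies, M. Jenssen, W. Perkins and B. Roberts, On the average size of independent sets in triangle-free graphs, *Proc. Amer. Math. Soc.* 146 (2018).

[6] E. Davies and R. J. Kang, The hard-core model in graph theory, arXiv:2501.03379 (2025).

[7] E. Davies, R. J. Kang, F. Pirot and J.-S. Sereni, Graph structure via local occupancy, arXiv:2003.14361 (2020).

[8] E. Davies, J. S. Sandhu, J. Seo and B. Tan, Degree-sequence bounds for independent sets via multivariate local occupancy, arXiv:2605.05149 (2026).

[9] E. Davies and B. Tan, Large independent sets via neighborhood block dynamics, Glauber dynamics, and local occupancy, arXiv:2611.02483 (2026).

[10] E. Hurley and F. Pirot, Colouring locally sparse graphs with the first moment method, arXiv:2109.15215 (2021).

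[11] J. Kahn, Asymptotics of the chromatic index for multigraphs, *J. Combin. Theory Ser. B* 68 (1996).

[12] A. Martinsson and R. Steiner, Random independent sets in triangle-free graphs, *Forum Math. Sigma* (2025).

[13] M. Molloy and B. Reed, *Graph Colouring and the Probabilistic Method*, Springer, 2002, Section 21.3.

[14] J. B. Shearer, On the independence number of sparse graphs, *Random Structures & Algorithms* 7 (1995).

[15] M. Singh and N. K. Vishnoi, Entropy, optimization and counting, arXiv:1304.8108 (2013).
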